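\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\spn}{\operatorname{sp}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[Separating the vertices of a random graph by paths]
{Separating the vertices of a random graph by paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of paths \emph{separates} the vertices of a graph if no two vertices
lie on exactly the same paths of the family. Lichev and Sanhueza-Matamala found
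the asymptotic size of the smallest such family in $G(n,p)$ when
$np\to\infty$, with different arguments above, around and below the
connectivity threshold.

We prove their theorem by one short construction that covers all three regimes.
Beyond first and second moments, it uses only binomial tail bounds and the
Lov\'asz Local Lemma. The construction also gives a sharper estimate: when
$np\ge \frac23\log n$, the numbers of leaves and of isolated vertices typically
determine the answer up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}

How many yes-or-no questions, all fixed in advance, are needed to identify an
unknown element of a finite set $\Pi$? A question is a subset of $\Pi$, and it
\emph{separates} two elements if one belongs to it and the other does not.
Following R\'enyi~\cite{Ren}, a list of subsets that separates all pairs is
called a \emph{separating system}. A separating system of size $r$ is the same
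thing as an injective labelling of $\Pi$ by vectors in $\{0,1\}^r$, so the
smallest one has size $\lceil\log_2|\Pi|\rceil$. The problem becomes harder
when only certain subsets may be used.

\subsection{Previous work on separating path systems}

In a graph, one may ask to separate either the edges or the vertices by paths.
Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} showed that linearly many
paths always separate the edges. Our subject is the vertex version. Let
$\spn(G)$ be the least number of paths in $G$ whose vertex sets form a
separating system of $V(G)$, where a single vertex counts as a path. Foucaud
and Kov\v{s}e~\cite{FK} studied the variant in which the paths must also cover
$V(G)$, and trees were examined in~\cite{Arr,Bin}.

After first estimates by Arrepol et al.~\cite{Arr}, the binomial random graph
was treated by Lichev and Sanhueza-Matamala~\cite{LSM}. Their main result is
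the following. As usual, \emph{a.a.s.}\ means with probability tending to $1$
as $n\to\infty$.

\begin{theorem}[Theorem~1.1 in~\cite{LSM}]\label{thm:main}
Let $\eps\in(0,1)$ be a constant and let $G\sim G(n,p)$, where $p=p(n)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For $np\ge(1+\eps)\log n$, a.a.s.\ $\spn(G)=\lceil\log_2 n\rceil$.
\item For $(1-\eps)\log n\le np\le(1+\eps)\log n$, a.a.s.
\[\spn(G)=(1+o(1))\max\left(\log_2 n,\ \tfrac23 n^2p\e^{-np}\right).\]
\item Given $\delta>0$, one can choose $C=C(\delta)$ so that, for
$C\le np\le(1-\eps)\log n$, a.a.s.
\[\left|\spn(G)-\tfrac23 n^2p\e^{-np}\right|\le\delta n^2p\e^{-np}.\]
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of~\cite{LSM}, and our comparisons and
numbering refer to its arXiv version. There, part~(i) rests on a Hamiltonicity
result of Ara\'ujo, Pavez-Sign\'e and Sanhueza-Matamala~\cite{APS}. Part~(ii),
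by far the longest, uses random error-correcting codes, a theorem on Hamilton
paths with prescribed endpoints in $2$-cores, and a matching argument that
assigns leaves to paths. Part~(iii) needs another construction, based on
several quoted expansion lemmas and the Hajnal--Szemer\'edi theorem.

\subsection{Our contributions}

We give a self-contained proof of Theorem~\ref{thm:main} that requires no
error-correcting codes, no analysis of $2$-cores, no equitable colourings and
no quoted result on Hamiltonicity. Part~(i) is the simplest case of our
construction. Parts~(ii) and~(iii) follow from the next estimate, which appears
to be new. Throughout, $X_0$ is the number of isolated vertices of $G$ and
$X_1$ is its number of leaves (vertices of degree~$1$).

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C_0$ such that, for $np\ge C_0$, the graph
$G\sim G(n,p)$ a.a.s.\ satisfies
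\[-2\le \spn(G)-X_0-\max\left(\lceil\log_2 n\rceil,\ \tfrac23X_1\right)
\le 9+n\e^{-3np/2}.\]
\end{theorem}

In particular, the error is at most $10$ whenever $np\ge\frac23\log n$. We do
not revisit the results of~\cite{LSM} on random regular graphs and on
deterministic graphs.

\subsection{Outline of the proof}

Around the connectivity threshold, the separating sets in~\cite{LSM} are
sampled independently of the graph. Each of them induces a random graph of
average degree about $\frac12\log n$, which has many new vertices of low
degree, and these cause most of the work. We avoid them by setting aside the
low-degree vertices of $G$ first and choosing the sets afterwards.

\subsubsection{The construction}
After discarding few vertices, we give every remaining vertex of low degree two
private neighbours, or one if it is a leaf. This produces disjoint short paths,
called cherries and pendant edges. The rest of the graph is a large set $W$ in
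which all vertices of $W$ and all private neighbours have high degree. We
separate $W$ by sets $W_1,\dots,W_r$ that inherit this property. Each $W_j$,
together with \emph{any} collection of cherries and \emph{any} two pendant
edges, then turns out to be the vertex set of a path. Hence the same $r$ paths
can separate the vertices of $W$, the cherries and the pendant edges, with no
interaction between the three tasks. Five further paths tell apart vertices
that play different roles.

\subsubsection{Origins of the ingredients}
What is new here is the way the ingredients are combined. Repeated halving by
the Local Lemma is the idea behind part~(i) in~\cite[Lemma~3.4]{LSM}; we
observe that it can serve in every regime. The grouping of leaves into triples
is also taken from~\cite{LSM}, and our cleaning and sparsification steps are
variants of those in~\cite[Section~6]{LSM}; see also Montgomery~\cite{Mon}.

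We find long paths by the rotations of P\'osa~\cite{Pos} and the union bound
over sparse subgraphs of Lee and Sudakov~\cite{LS}. Threading a cycle through
short paths whose ends have many neighbours in a dense part is an idea from the
work of Anastos and Frieze~\cite{AF} and Anastos~\cite{Ana} on longest cycles.
Close relatives of our Proposition~\ref{prop:path} appear in~\cite{Ana},
in~\cite[Lemma~5.1]{APS} and in the work of Dragani\'c and
Krivelevich~\cite[Section~3]{DK}.

\subsection{Plan of the paper}
Section~\ref{sec:prelims} contains the lower bound and some routine estimates.
We decompose the graph in Section~\ref{sec:decomp}, find the paths in
Section~\ref{sec:paths}, and prove both theorems in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelims}

We quote two standard tools: the Chernoff--Hoeffding bounds and the Local
Lemma.

\begin{lemma}[see Section~2.1 in~\cite{JLR}]\label{lem:chernoff}
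Let $\xi$ be a binomial random variable with $N\ge1$ trials and mean $\mu$, and
let $t>0$. Then $\PP(\xi\ge t)\le(\e\mu/t)^t$ and
$\PP(|\xi-\mu|\ge t)\le2\e^{-2t^2/N}$.
\end{lemma}

\begin{lemma}[Corollary~5.1.2 in~\cite{AS}]\label{lem:LLL}
Consider finitely many events, each of probability at most $q$ and each
mutually independent of all but at most $b$ of the others. If $\e q(b+1)\le1$,
then with positive probability none of them occurs.
\end{lemma}

The lower bound in Theorem~\ref{thm:sharp} is deterministic. Its leaf term is
known from~\cite{FK} and~\cite[Lemma~2.4]{LSM}, and the double counting below
goes back to Katona~\cite{Kat}.

\begin{lemma}\label{lem:lower}
Every $n$-vertex graph $G$ with $X_0\le n/2$ satisfies
\[\spn(G)\ge X_0+\max\left(\lceil\log_2 n\rceil,\ \tfrac23X_1\right)-2.\]
\end{lemma}

\begin{proof}
A separating family misses at most one vertex, so at least $X_0-1$ of its paths
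consist of an isolated vertex. Let $q$ be the number of its paths that avoid
the isolated vertices. These separate at least $n/2$ vertices, so
$q\ge\lceil\log_2n\rceil-1$. Each of them contains at most two leaves. On the
other hand, at most one leaf lies on none of them, and at most $q$ leaves lie
on exactly one. Counting incidences gives $2q\ge2(X_1-1)-q$, so
$q\ge\frac23X_1-1$.
\end{proof}

\subsection{Notation and terminology}

We write $e(F)$ for the number of edges of a graph $F$, and $N_F(T)$ for the
set of vertices not in $T$ that are adjacent in $F$ to a vertex of $T$.
Logarithms without a base are natural.

From now on, $G\sim G(n,p)$ has vertex set $V$ and $d=np\ge C_0$. All
inequalities assume that $n$ and the absolute constant $C_0$ are large enough.
Set
\[D=\lceil d^{3/4}\rceil,\qquad m=\lceil nd^{-1/3}\rceil,\qquad
k=\lceil n\e^{-7d/4}\rceil.\]
Since $d\le n$, we have $12k\le m\le2nd^{-1/3}\le n/100$. Also,
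$dk\ge\max(d,n\e^{-7d/4})\to\infty$.

A vertex is \emph{small} if its degree in $G$ is less than $30D$. A \emph{link}
is a path in $G$ with between one and four edges whose two endpoints are small.
To count small vertices, note that a binomial random variable $\xi$ with mean
$\mu\le d$ satisfies
\begin{equation}\label{eq:small}
\PP(\xi<30D)\le d^{30D}\,\EE[d^{-\xi}]\le d^{30D}\e^{-\mu(1-1/d)}
\le\exp(d^{4/5}-\mu).
\end{equation}

\subsection{Typical properties of the random graph}

\begin{lemma}\label{lem:typical}
A.a.s.\ $G$ has the following properties.
\begin{enumerate}[label=\upshape\textbf{A\arabic*}]
\item\label{A:sparse} For $1\le s\le3m$, every set of $s$ vertices spans fewer
than $Ds$ edges.
\item\label{A:joined} Some spanning subgraph $G_0\subseteq G$ with
$e(G_0)\le Dn$ has an edge between every two disjoint sets of $m$ vertices.
\item\label{A:degrees} Every set of $k$ vertices meets fewer than $10dk$ edges.
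\item\label{A:links} There are no $k$ vertex-disjoint links.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{A:sparse}, fix $s$ and put $x=s/n\le6d^{-1/3}$. Then
$\e dx/(2D)\le2d^{1/4}x\le8x^{1/4}\le x^{1/5}$. By Lemma~\ref{lem:chernoff},
some set of $s$ vertices spans at least $Ds$ edges with probability at most
\[\binom ns\left(\frac{\e dx}{2D}\right)^{Ds}\le\left(\e x^{D/5-1}\right)^s
\le x^s\le\frac sn\,2^{1-s}.\]
The sum over $s$ is $O(1/n)$.

For~\ref{A:joined}, retain each edge of $G$ independently with probability
$D/d$ to obtain $G_0\sim G(n,D/n)$. By Chebyshev's inequality, a.a.s.\
$e(G_0)\le Dn$. The probability that some two disjoint sets of size $m$ have no
edge of $G_0$ between them is at most
$4^n\exp(-Dm^2/n)\le4^n\exp(-d^{1/12}n)=o(1)$.

By Lemma~\ref{lem:chernoff} and the bound $\binom nk\le(\e n/k)^k\le\e^{2dk}$,
property~\ref{A:degrees} fails with probability at most
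$\e^{2dk}(\e/10)^{10dk}\le\e^{-8dk}=o(1)$.

For~\ref{A:links}, fix $k$ vertex-disjoint paths in the complete graph on $V$,
each with between one and four edges. They avoid at least $n-5k\ge0.99n$
vertices. If they are all links, then their edges belong to $G$, and each of
their $2k$ endpoints has fewer than $30D$ neighbours among the avoided
vertices. These conditions concern disjoint sets of pairs, so they are
independent. By~\eqref{eq:small}, the condition on a given endpoint has
probability at most $\e^{-0.95d}$. Hence~\ref{A:links} fails with probability
at most
\[\frac1{k!}\bigg(\e^{-1.9d}\sum_{i=1}^4n^{i+1}p^i\bigg)^k
\le\left(\frac{4\e nd^4\e^{-1.9d}}{k}\right)^k\le\e^{-dk/10}=o(1).\qedhere\]
\end{proof}

\section{Decomposing the random graph}\label{sec:decomp}

A \emph{cherry} is a path $asb$ in $G$; we call $s$ its \emph{centre} and $a,b$
its \emph{anchors}. A \emph{pendant edge} is an edge $xx'$ of $G$ where $x$ is
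a leaf and $x'$ is not; we call $x'$ its \emph{anchor}.

\begin{proposition}\label{prop:decomp}
A.a.s.\ $V$ can be partitioned into a set $Z$, a set $W$, and the vertex sets
of some cherries and pendant edges, so that the following hold.
\begin{enumerate}[label=\upshape\textbf{B\arabic*}]
\item\label{B:sizes} $|Z|\le X_0+n\e^{-3d/2}$ and $|W|\ge n/2$.
\item\label{B:degrees} Every vertex of $W$ and every anchor has degree less
than $20d$ and has at least $24D$ neighbours in $W$.
\item\label{B:dense} If $d\ge(1+\eps)\log n$ for a constant $\eps>0$, then
$W=V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume~\ref{A:sparse}--\ref{A:links}. Let $B_0$ consist of the vertices of
degree at least $20d$ and the vertices of a maximal family of vertex-disjoint
links. By~\ref{A:degrees} and~\ref{A:links}, $|B_0|\le6(k-1)$. Starting from
$B_0$, repeatedly add a vertex that has at least $2D$ neighbours in the current
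set, and let $B$ be the final set. If $B_0$ is empty, then so is $B$. Otherwise
fewer than $|B_0|$ vertices are added, since after $|B_0|$ additions we would
have $2|B_0|\le m$ vertices spanning at least $2D|B_0|$ edges, contrary
to~\ref{A:sparse}. Thus $|B|\le12(k-1)$. Moreover, $G-B$ contains no link, and
every vertex outside $B$ has fewer than $2D$ neighbours in $B$.

Let $Z$ consist of $B$, the isolated vertices, and the small vertices that have
a neighbour in $B$. If $k=1$, then $B$ is empty and $|Z|=X_0$. If $k\ge2$, then
$k\le2n\e^{-7d/4}$. Covering $B$ by twelve sets of size $k$ and
applying~\ref{A:degrees}, we get
\[|Z|-X_0\le12k+120dk\le n\e^{-3d/2}.\]

Let $S$ be the set of small vertices outside $Z$. Every vertex of $S$ has a
neighbour, and all its neighbours lie outside $B$. As $G-B$ has no link, these
neighbours are not small, and no two vertices of $S$ share a neighbour. Take
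the pendant edge at each leaf in $S$, and one cherry centred at each other
vertex of $S$. These paths are disjoint from each other and from $Z$. Let $W$
be the set of remaining vertices, that is, the vertices outside $B$ that are
neither small nor anchors. The small vertices outside $B$ form an independent
set, so there are fewer than $2m$ of them by~\ref{A:joined}. Hence
$|W|\ge n-|B|-6m\ge n/2$, which completes the proof of~\ref{B:sizes}.

Let $v$ be an anchor or a vertex of $W$. It is not small and lies outside $B$,
so its degree is at least $30D$ and less than $20d$. In $G-B$, at most one
small vertex is within distance two of $v$, as two such vertices would be
joined by a link. So the neighbours of $v$ outside $B$ include at most one
small vertex and at most two anchors. This leaves at least $30D-2D-3\ge24D$
neighbours in $W$, proving~\ref{B:degrees}.

Finally, if $d\ge(1+\eps)\log n$, then $k=1$ and $B$ is empty.
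By~\eqref{eq:small}, the expected number of small vertices is at most
$n\exp(d^{4/5}-d+1)=o(1)$. Thus a.a.s.\ there are none, and $W=V$.
\end{proof}

\section{Paths with prescribed vertex sets}\label{sec:paths}

A \emph{frame} is a pair $(U,\cQ)$, where $U\subseteq V$ and $\cQ$ is a
possibly empty family of vertex-disjoint paths in the complete graph on
$V\setminus U$. Its \emph{blocks} are the paths in $\cQ$ and the vertices of
$U$, the latter seen as one-vertex paths. Its \emph{terminals} are the
endpoints of the blocks; in particular, every vertex of $U$ is a terminal. A
graph $F$ on $V$ \emph{supports} the frame if it contains all edges of the
paths in $\cQ$, with at most one exception in total. The exceptional edge will
later be a pair of leaves.

\begin{proposition}\label{prop:path}
A.a.s.\ the following holds for every frame $(U,\cQ)$ supported by $G$. If
$|U|\ge n/4$ and every terminal has at least $6D$ neighbours in $U$, then $G$
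has a path with vertex set $U\cup V(\cQ)$.
\end{proposition}

Fix a frame and a graph $F$ on $V$. An \emph{$F$-chain} is a path formed by
traversing some distinct blocks one after another, each in either direction,
and passing from the last vertex of a block to the first vertex of the next
along an edge of $F$. An $F$-chain is \emph{longest} if it has the greatest
possible number of blocks. Two distinct vertices form a \emph{closing pair for
$F$} if they are the endpoints of a longest $F$-chain. These notions depend
only on $F$ and the frame.

\subsection{Closing pairs of sparse subgraphs}

We begin with the union bound of Lee and Sudakov~\cite{LS}, adapted to frames.

\begin{lemma}\label{lem:closing}
A.a.s.\ the following holds for every spanning subgraph $F\subseteq G$ with
$e(F)\le9Dn$ and every frame supported by $F$. If there are at least $n^2/400$
closing pairs for $F$, then one of them is an edge of $G$.
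\end{lemma}

\begin{proof}
Fix a graph $F$ on $V$ with $e(F)\le9Dn$, and a frame supported by $F$ that has
at least $n^2/400$ closing pairs. The probability that $G$ contains $F$ but no
closing pair is zero if some closing pair is an edge of $F$, and is at most
$p^{e(F)}\e^{-dn/400}$ otherwise. A frame is determined by the disjoint sets
$U$ and $V(\cQ)$ and by the edges of $\cQ$, so $F$ supports at most
$3^n2^{9Dn}n^2$ frames. Moreover,
\[\sum_Fp^{e(F)}\le\sum_{i\le9Dn}\frac{(dn)^i}{i!}\le d^{9Dn}\e^n.\]
Since $10D\log d\le d/800$, the probability of failure is at most
\[3^n2^{9Dn}n^2\cdot d^{9Dn}\e^n\cdot\e^{-dn/400}
\le d^{10Dn}\e^{-dn/400}=o(1).\qedhere\]
\end{proof}

\subsection{Rotations and extensions}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Assume~\ref{A:sparse}, \ref{A:joined} and the conclusion of
Lemma~\ref{lem:closing}, and fix a frame as in the statement. Form $F_0$ from
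$G_0$ by adding the edges of $\cQ$ that belong to $G$ and, for every terminal,
$6D$ edges of $G$ from it to $U$. Then $F_0$ supports the frame and
$e(F_0)\le8Dn$. In the next two claims, $F$ is any graph with
$F_0\subseteq F\subseteq G$.

\begin{claim}\label{cl:expand}
If $T$ is a non-empty set of terminals and $|N_F(T)\cap U|\le2|T|$, then
$|T|\ge n/13$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:expand}]
The set $Y=T\cup(N_F(T)\cap U)$ has size at most $3|T|$. Every vertex of $T$
has at least $6D$ neighbours in $Y$, so $Y$ spans at least $3D|T|\ge D|Y|$
edges. By~\ref{A:sparse}, $|Y|>3m$, and so $|T|>m$. No edge of $G_0$ joins $T$
to $U\setminus Y$, so $|U\setminus Y|<m$ by~\ref{A:joined}. Therefore
$3|T|\ge|Y|\ge n/4-m\ge3n/13$.
\end{proof}

\begin{claim}\label{cl:posa}
There are at least $n^2/400$ closing pairs for $F$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:posa}]
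We use P\'osa's argument~\cite{Pos}, rotating only at vertices of $U$. Consider
a longest $F$-chain from $v$ to $x$, and let $u\in U$ be a neighbour of $x$ in
$F$. Then $u$ lies on the chain, as otherwise it could be appended. Let $u^+$
be the next vertex after $u$. Since $u$ is a block by itself, the edge $uu^+$
lies in no block. Hence deleting $uu^+$ and adding $ux$ gives a longest
$F$-chain from $v$ to $u^+$ on the same vertices (the same chain if $u^+=x$).
Call this operation a \emph{rotation}.

Fix a longest $F$-chain $P$ with first vertex $v$. Let $R$ be the set of last
vertices of the chains obtained from $P$ by zero or more rotations. We show
that every $u\in N_F(R)\cap U$ is adjacent on $P$ to a vertex of $R$. Suppose
not. Then no edge of $P$ at $u$ meets $R$, whereas every edge deleted in a
rotation does. So the edges of $P$ at $u$ are never deleted. As $u$ has degree
one on all our chains if $u=v$, and degree two on all of them otherwise, it has
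the same neighbours on all of them. But $u$ is adjacent in $F$ to the last
vertex of one of these chains, and its successor $u^+$ on that chain belongs to
$R$, a contradiction.

Thus $|N_F(R)\cap U|\le2|R|$, and $|R|\ge n/13$ by Claim~\ref{cl:expand}. Each
$x\in R$ is an endpoint of a longest $F$-chain, so the same argument with $x$
in place of $v$ shows that $x$ belongs to at least $n/13$ closing pairs. In
total there are at least $(n/13)^2/2\ge n^2/400$ of them.
\end{proof}

Now start with $F=F_0$ and repeat the following step. As long as $e(F)\le9Dn$,
Claim~\ref{cl:posa} and Lemma~\ref{lem:closing} provide a longest $F$-chain
whose endpoints form an edge $f$ of $G$. This chain has more than $6D$
vertices, because it contains all $F$-neighbours in $U$ of its endpoints.
Adding $f$ therefore turns it into a cycle $K$. If $K$ contains every block, we
stop.

Otherwise, let $T$ be the set of terminals on $K$, and let $T'\ne\emptyset$ be
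the set of the other terminals. Suppose that $F$ has no edge between $T$ and
$T'$. As $U\subseteq T\cup T'$, both $N_F(T)\cap U$ and $N_F(T')\cap U$ are
then empty. Claim~\ref{cl:expand} gives $|T|,|T'|\ge n/13\ge m$, contrary
to~\ref{A:joined}. So $F$ has an edge $xy$ with $x\in T$ and $y\in T'$. Since
$x$ is a terminal, some edge of $K$ at $x$ lies in no block. Delete this edge,
and append $xy$ and the block of $y$. The result is an $(F+f)$-chain with more
blocks than any $F$-chain. Replace $F$ by $F+f$ and continue.

There are at most $n$ blocks, so the process stops within $n$ steps, and
$e(F)\le8Dn+n\le9Dn$ throughout. The final cycle has vertex set $U\cup V(\cQ)$
and at most one edge outside $G$. Deleting that edge, or any edge if there is
none, gives the required path.
\end{proof}

\section{\texorpdfstring{Separating the random graph: proof of
Theorems~\ref{thm:main} and~\ref{thm:sharp}}{Separating the random graph}}
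\label{sec:proof}

\subsection{Separating systems that preserve degrees}

The next lemma is a version of the halving argument
in~\cite[Lemma~3.4]{LSM}, phrased in terms of labels.

\begin{lemma}\label{lem:halve}
Let $W$ be a set with $|W|\le2^r$, and let $(N_v)_{v\in I}$ be a family of
subsets of $W$ of size $h\ge1$. Suppose that every element of $W$ lies in $N_v$
for at most $\Delta$ indices $v$, where $4\e h\Delta\le\e^{h/8}$. Then $W$ has
a separating system $W_1,\dots,W_r$ such that $|W_j|\ge|W|/2$ and
$|W_j\cap N_v|\ge h/4$ for all $j$ and $v$.
\end{lemma}

\begin{proof}
Give the elements of $W$ distinct labels in $\{0,1\}^r$, and let $W_j$ be the
set of elements whose $j$-th bit is $1$. For $j=1,\dots,r$ in turn, we make
$W_j$ satisfy the requirements by changing only $j$-th bits, keeping the labels
distinct.

Group together the elements whose current labels agree outside coordinate $j$.
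Each group is a singleton or a pair with opposite $j$-th bits. For every group,
toss a fair coin to decide whether to flip the $j$-th bit of all its members.
The labels remain distinct whatever the outcome.

A pair contained in $N_v$ contributes exactly $1$ to $|W_j\cap N_v|$, and the
other elements of $N_v$ receive independent uniform bits. Thus $|W_j\cap N_v|$
has mean $h/2$ and, by Lemma~\ref{lem:chernoff}, the event that it lies outside
$[h/4,3h/4]$ has probability at most $2\e^{-h/8}$. This event involves at most
$h$ coins, and each coin is involved in at most $2\Delta$ such events. By
Lemma~\ref{lem:LLL} with $b+1\le2h\Delta$, some outcome avoids all of them.
Both $W_j$ and $W\setminus W_j$ then contain at least $h/4$ elements of every
$N_v$. Flipping all $j$-th bits if necessary, we also have $|W_j|\ge|W|/2$.
\end{proof}

\subsection{Constructing the path system}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
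Assume the conclusions of Propositions~\ref{prop:decomp} and~\ref{prop:path}.
The set $W$ contains no isolated vertex, so $X_0\le n/2$ and
Lemma~\ref{lem:lower} gives the lower bound.

For the upper bound, move the vertices of at most two pendant edges to $Z$, so
that the number of remaining pendant edges is a multiple of three, say
$3t\le X_1$. Split their leaves into $t$ triples, and from each triple
$\{x,y,z\}$ form the pairs $\{x,y\}$ and $\{y,z\}$. The resulting pairs
$L_1,\dots,L_{2t}$ separate these $3t$ leaves. Put
\[r=\max(\lceil\log_2n\rceil,2t),\]
and give the cherries distinct labels in $\{0,1\}^r$.

For every $v$ that is an anchor or lies in $W$, use~\ref{B:degrees} to choose a
set $N_v$ of $24D$ neighbours of $v$ in $W$. Again by~\ref{B:degrees}, each
vertex of $W$ lies in at most $20d$ of these sets. Since
$4\e\cdot24D\cdot20d\le\e^{3D}$, Lemma~\ref{lem:halve} gives a separating
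system $W_1,\dots,W_r$ of $W$ in which $|W_j|\ge n/4$ and every such $v$ has at
least $6D$ neighbours in every $W_j$.

For $1\le j\le r$, let $\cQ_j$ consist of the cherries whose $j$-th bit is $1$
and, if $j\le2t$, of the path $x'xyy'$, where $L_j=\{x,y\}$ and $x',y'$ are the
anchors of $x,y$. No edge of $\cQ_j$ other than $xy$ is missing from $G$, and
all endpoints of its paths are anchors. So Proposition~\ref{prop:path} gives a
path $P_j$ in $G$ with vertex set $W_j\cup V(\cQ_j)$.

Order the two anchors of each cherry arbitrarily, and partition $V\setminus Z$
into six classes:
\begin{align*}
V_1&=W, & V_2&=\{\text{first anchors of cherries}\},\\
V_3&=\{\text{second anchors of cherries}\}, &
V_4&=\{\text{anchors of pendant edges}\},\\
V_5&=\{\text{centres of cherries}\}, & V_6&=\{\text{leaves of pendant edges}\}.
\end{align*}
The paths $P_1,\dots,P_r$ separate any two vertices of the same class. This is
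ensured by the sets $W_j$ for $V_1$, by the labels of the cherries for
$V_2,V_3,V_5$, and by the pairs $L_j$ for $V_4,V_6$.

Next, $V_1\cup\dots\cup V_i$ is the vertex set of a path for each
$i\in\{1,\dots,5\}$. To see this, apply Proposition~\ref{prop:path} with $U=W$.
For $i\le4$, let $\cQ$ consist of the vertices of
$(V_1\cup\dots\cup V_i)\setminus W$ as one-vertex paths. For $i=5$, let it
consist of all cherries and the vertices of $V_4$. These five paths separate
any two vertices of different classes.

Finally, add every vertex of $Z$ as a one-vertex path. All pairs are now
separated. We enlarged $Z$ by at most four vertices, so~\ref{B:sizes} gives
\[\spn(G)\le r+5+|Z|\le\max\left(\lceil\log_2n\rceil,\ \tfrac23X_1\right)
+X_0+9+n\e^{-3d/2}.\qedhere\]
\end{proof}

\subsection{The three regimes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In part~(i), a.a.s.\ $W=V$ by~\ref{B:dense}. Then $t=0$ in the construction
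above, and the $r=\lceil\log_2n\rceil$ paths $P_1,\dots,P_r$ already separate
$V$. No separating system of $V$ is smaller.

For the other two parts, we may assume that $C_0\le d\le2\log n$. Put
$\lambda=n^2p\e^{-np}=nd\e^{-d}$ and $M=\max(\log_2n,2\lambda/3)$. As
$(1-p)^n=(1+o(1))\e^{-d}$, we have
\begin{align*}
\EE[X_0]&=n(1-p)^{n-1}=(1+o(1))\lambda/d,\\
\EE[X_0(X_0-1)]&=n(n-1)(1-p)^{2n-3}=(1+o(1))(\lambda/d)^2,\\
\EE[X_1]&=n(n-1)p(1-p)^{n-2}=(1+o(1))\lambda,\\
\EE[X_1(X_1-1)]&=n(n-1)\left(p(1-p)^{2n-4}+(n-2)^2p^2(1-p)^{2n-5}\right)
=(1+o(1))\lambda^2.
\end{align*}
Both variances are therefore $O(\lambda)+o(\lambda^2)$, which is $o(M^2)$
because $M\to\infty$. By Chebyshev's inequality, a.a.s.\ $X_0=\lambda/d+o(M)$
and $X_1=\lambda+o(M)$. Since $n\e^{-3d/2}\le\lambda/d$,
Theorem~\ref{thm:sharp} shows that a.a.s.
\begin{equation}\label{eq:final}
|\spn(G)-M|\le\frac{2\lambda}{d}+o(M).
\end{equation}

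In part~(ii) we have $d\to\infty$, so the right-hand side of~\eqref{eq:final}
is $o(M)$, as required. In part~(iii) we have $\lambda\ge n^{\eps}$, so
$M=2\lambda/3$. With $C(\delta)=\max(C_0,3/\delta)$, the right-hand side
of~\eqref{eq:final} is at most $(2\delta/3+o(1))\lambda\le\delta\lambda$.
\end{proof}

\end{document}
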